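\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\smallsetminus}

\title{Determination of orbit types with the Jaworowski property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact Lie group. Jaworowski's problem asks whether a metrisable $G$-space with finitely many orbit types is a $G$-ANR whenever all its fixed-point sets are ANRs. This is known to be true in finite dimensions. We shall show that the answer is negative for every non-trivial $G$, even for compact spaces. More precisely, the criterion is valid for all spaces with orbit types in a finite set $\cF$ if and only if $N_K(H)=H$ for all subgroups $H\le K$ whose types lie in $\cF$. As applications, we obtain continuum many semifree actions on the Hilbert cube whose fixed-point set is a Hilbert cube, and an action on Hilbert space, free outside one fixed point, whose orbit space is not contractible.
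\end{abstract}

\section{Introduction}
Throughout, $G$ is a compact Lie group, subgroups are closed and spaces are metrisable. A $G$-space $X$ is a \emph{$G$-ANR} if every $G$-map into $X$ from a closed invariant subset of a $G$-space $Z$ extends equivariantly over an invariant neighbourhood. It is a \emph{$G$-AR} if an extension over $Z$ always exists. These definitions agree with the usual ones in terms of retractions, see \cite{Mu}. The fixed-point sets of a $G$-ANR are ANRs, and the following converse is a basic tool of transformation group theory, see \cite{J1}, \cite{J2}, \cite{L}.

\begin{theorem*}[Jaworowski's criterion]
Let $X$ be a finite-dimensional separable $G$-space with finitely many orbit types. If $X^L$ is an ANR for every subgroup $L$, then $X$ is a $G$-ANR.
\end{theorem*}

Let $\cF$ be a finite set of orbit types, i.e., of conjugacy classes $(H)$ of subgroups of $G$. We say that $\cF$ has the \emph{Jaworowski property} if the criterion needs no assumption on dimension for these types: every $G$-space with orbit types in $\cF$, all of whose fixed-point sets are ANRs, is a $G$-ANR. In these terms, Jaworowski's problem from the 1970s reads as follows.

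\begin{ques*}
Does every finite set of orbit types have the Jaworowski property?
\end{ques*}

The problem is also posed with ARs in place of ANRs, and it is recorded as open in the survey \cite{An}. Finite-dimensionality was weakened in \cite{J2} to the existence of finite trivialising covers for the orbit bundles. To our knowledge, no counterexample has been found for any group.

Much of the interest in the question comes from actions on the Hilbert cube $Q$. An action is \emph{semifree} if it is free outside the fixed-point set, and \emph{based-free} if in addition there is exactly one fixed point. The standard based-free action is the diagonal action on
\[Q_G=(CG)^{\bN}\cong Q,\]
where $CG$ is the compact cone on $G$. Anderson asked whether every based-free involution of $Q$ is conjugate to the standard one, see \cite{We}. By \cite{WW} for finite groups and \cite{BW} in general, a based-free action on $Q$ is standard if and only if its orbit space is an AR. A positive answer to Jaworowski's problem would therefore have solved Anderson's problem.

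We shall answer Jaworowski's problem in the negative and decide exactly which sets $\cF$ have the property. The question reduces to the case of two orbit types, where we prove the following.

\begin{proposition}\label{p1-1}
Let $H\le K$ be subgroups of $G$ with $N_K(H)\ne H$. There exists a compact $G$-space $X$, with orbit types $(H)$ and $(K)$, which has the following properties.
\begin{enumerate}
\item
$X^L$ is an ANR for every subgroup $L$. If $K=G$, then every $X^L$ is an AR and $X^G$ is an arc.
\item
$X/G$ is not locally contractible, and $X$ is not a $G$-ANR.
\end{enumerate}
\end{proposition}

Taking $H=1$ and $K=G$, one obtains a counterexample to both forms of the problem for every non-trivial $G$. The complete answer is as follows.

\begin{theorem}\label{t1-2}
For a finite set $\cF$ of orbit types of $G$, the following are equivalent.
\begin{enumerate}
\item
$\cF$ has the Jaworowski property.
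\item
Every compact $G$-space with orbit types in $\cF$, all of whose fixed-point sets are ANRs, is a $G$-ANR.
\item
$N_K(H)=H$ whenever $H\le K$ and $(H),(K)\in\cF$.
\end{enumerate}
\end{theorem}

Counterexamples already occur on the two model spaces of infinite-dimensional topology. Recall that a closed subset of $Q$ is a \emph{$Z$-set} if the identity is a uniform limit of maps whose images miss it.

\begin{corollary}\label{c1-3}
Let $G$ be non-trivial.
\begin{enumerate}
\item
Let $F$ be a compact AR with more than one point. There is a semifree $G$-action on $Q$ whose fixed-point set is a $Z$-set homeomorphic to $F$ and whose orbit space is not locally contractible. It is not conjugate to $F\times Q_G$.
\item
For $F=Q$, there are $2^{\aleph_0}$ such actions with pairwise non-homeomorphic orbit spaces.
\item
There is a based-free $G$-action on the Hilbert space $\ell^2$ whose orbit space is neither contractible nor locally contractible.
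\end{enumerate}
\end{corollary}

In particular, an involution of $\ell^2$ with a unique fixed point need not be conjugate to $x\mapsto -x$.

Our use of null-homotopic equivariant maps is suggested by an idea in Nagasaki's work on the Borsuk-Ulam property \cite[\S 4]{N}, where it is attributed to Waner \cite{Wa}. An obstruction can be killed, without being computed, by composing with an equivariant map which is zero on the relevant homotopy group. We work with long chains of inclusions of representation spheres. Composing with two of them kills the obstructions to a non-equivariant contraction, whatever the length of the chain, while an Euler class survives along the whole chain. We then compress longer and longer chains into one interval. Telescopes of equivariant maps of degree zero go back to Conner and Floyd \cite{CF}. Accumulating polyhedra of growing dimension occur in Borsuk's locally contractible compactum which is not an ANR \cite{Bo}.

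\begin{remark}
The one-point space is the only compact AR excluded in Corollary \ref{c1-3}~(1). That case is Anderson's problem and its analogue for other groups, and we do not settle it here.
\end{remark}

\section{Properties of $G$-ANRs and reduction to two orbit types}
We write $I=[0,1]$ and $W_G(H)=N_G(H)/H$. A space is \emph{locally contractible at a point} if each neighbourhood $U$ of the point contains a neighbourhood which is null-homotopic in $U$.

\begin{definition*}
Let $A$ be a closed invariant subset of a $G$-space $X$. We call $(X,A)$ a \emph{$G$-NDR pair} if there are an invariant open neighbourhood $U$ of $A$ and a $G$-homotopy $h:U\times I\to X$ such that $h_0$ is the inclusion, every $h_t$ is the identity on $A$, and $h_1(U)\subset A$.
\end{definition*}

The following facts are standard.

\begin{proposition}\label{p2-1}
\begin{enumerate}
\item
Every orbit $G/H$ is a $G$-ANR. An invariant open subset of a $G$-ANR is a $G$-ANR. A union of invariant open $G$-ANRs is a $G$-ANR.
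\item
If $X$ is a $G$-ANR, then $X^H$ is a $W_G(H)$-ANR.
\item
If $Y$ is an $N$-ANR for a subgroup $N$, then $G\times_NY$ is a $G$-ANR. If $H$ is normal in $N$, then every $N/H$-ANR is an $N$-ANR.
\item
An ANR with a free $G$-action is a $G$-ANR.
\item
If $X$ and its closed invariant subset $A$ are $G$-ANRs, then $(X,A)$ is a $G$-NDR pair.
\item
The orbit space of a $G$-ANR is locally contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), see \cite{P} and \cite{Mu}. For (2), apply the extension property to the twisted product $G\times_{N_G(H)}Z$ of a $W_G(H)$-space $Z$.

(3) Given a $G$-map $B\to G\times_NY$ on a closed invariant subset of $Z$, extend its projection to $G/N$ over a neighbourhood. This neighbourhood has the form $G\times_NZ'$, and it remains to extend an $N$-map $B\cap Z'\to Y$. For the second statement, pass to $Z/H$.

(4) By the slice theorem, the space is covered by open sets $G\times S$. Each $S$ is a retract of an ANR, so (3) and (1) apply.

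(5) Choose a $G$-retraction $\rho:U_0\to A$ of an invariant open neighbourhood. The inclusion, $\rho$ and the projection define a $G$-map $(U_0\times\{0,1\})\cup(A\times I)\to X$. Extend it over a neighbourhood, which contains some $U\times I$.

(6) Apply (5) to an orbit in an arbitrary invariant open set.
\end{proof}

The next lemma is an equivariant form of a theorem of Kruse and Liebnitz \cite{KL}. We shall also use it for the trivial group.

\begin{lemma}\label{l2-2}
If $(X,A)$ is a $G$-NDR pair and both $A$ and $X\sm A$ are $G$-ANRs, then $X$ is a $G$-ANR.
\end{lemma}

\begin{proof}
Let $U$ and $h$ be as in the definition. Let $f:B\to X$ be a $G$-map on a closed invariant subset of $Z$, and use invariant metrics $d$ on $Z$ and $X$. All sets and functions below are chosen invariant. Put $B_0=f^{-1}(A)$ and $B_1=B\sm B_0$. We may assume that $B_0\ne\emptyset$.

Extend $f|_{B_1}$ to a $G$-map $f_1:P\to X\sm A$ on an open neighbourhood $P$ of $B_1$ in $Z\sm B_0$. Shrink $P$ to the set of those $z\in P$ for which some $b\in B_1$ satisfies
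\[d(z,b)+d(f_1(z),f(b))<d(z,B_0).\]
Then $f_1$ extends continuously by $f$ to $P\cup B_0$. Choose an open set $P'\supset B_1$ in $Z\sm B_0$ whose closure $\ol{P'}$ in $Z\sm B_0$ lies in $P$. The set $B'=\ol{P'}\cup B_0$ is closed in $Z$, and $f_1:B'\to X$ extends $f$.

Choose an open neighbourhood $O$ of $B_0$ in $Z$ with $f_1(B'\cap\ol O)\subset U$. There is a continuous function $u:\ol{P'}\to I$ which is $1$ on $(\ol{P'}\sm P')\cap\ol O$ and $0$ on a neighbourhood of $B_1\cup(\ol{P'}\sm f_1^{-1}(U))$, since these two closed sets are disjoint. Define $f_2:B'\to X$ by
\[f_2(z)=h(f_1(z),u(z))\quad\text{for } z\in\ol{P'}\cap f_1^{-1}(U),\]
and by $f_2=f_1$ elsewhere. This map is continuous at $B_0$ because $h$ is stationary on $A$, and it extends $f$.

Now $f_2$ sends the closed subset $(B'\cap O)\sm P'$ of $O\sm P'$ into $A$. Extend this restriction to a $G$-map $f_3:O'\to A$ on an open subset $O'$ of $O\sm P'$. Then $P'\cup O'$ is an open neighbourhood of $B$ in $Z$. The maps $f_2$ and $f_3$ are defined on two closed subsets covering it and agree on their intersection. They give the required extension.
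\end{proof}

We now prove the positive half of Theorem \ref{t1-2}, by the usual induction over orbit types.

\begin{proposition}\label{p2-3}
Let $X$ be a $G$-space with finitely many orbit types. Suppose that $X^H$ is an ANR for every isotropy subgroup $H$, and that $N_K(H)=H$ for all isotropy subgroups $H\le K$. Then $X$ is a $G$-ANR.
\end{proposition}

\begin{proof}
The empty space is a $G$-ANR, so let $(H)$ be a minimal orbit type of $X$. The set $X_{(H)}$ of points of this type is open. Put $A=X\sm X_{(H)}$. By minimality, $A^K=X^K$ for every isotropy subgroup $K$ of $A$. Hence $A$ is a $G$-ANR by induction.

Set $W=W_G(H)$. A point of $X^H$ with isotropy subgroup $K$ in $G$ has isotropy subgroup $N_K(H)/H=1$ in $W$. Thus $W$ acts freely on $X^H$, and $X^H$ is a $W$-ANR by Proposition \ref{p2-1}~(4). It follows from (1) and (3) of that proposition that
\[X\sm A\cong G\times_{N_G(H)}(X^H\sm A^H)\]
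is a $G$-ANR. By (2) and (5), $(X^H,A^H)$ is a $W$-NDR pair. Let $h':O\times I\to X^H$ be a homotopy showing this.

The set $U=A\cup GO$ is open, since its complement is $G(X^H\sm O)$, and $U^H=O$. Define $h:U\times I\to X$ by
\[h(a,t)=a\quad(a\in A),\qquad h(gx,t)=gh'(x,t)\quad(g\in G,\ x\in O).\]
This is well defined, because $gx=x'$ with $x,x'\in X^H\sm A^H$ implies $g\in N_G(H)$. It is continuous, because $A\sqcup(G\times O)\to U$ is a proper surjection. Thus $(X,A)$ is a $G$-NDR pair, and Lemma \ref{l2-2} applies.
\end{proof}

It remains to consider a pair $H\le K$ with $N_K(H)\ne H$.

\section{The case of two orbit types}
Fix $H\le K$ with $N_K(H)\ne H$. The non-trivial compact Lie group $N_K(H)/H$ contains a subgroup of prime order $p$. Let $D\le K$ be its inverse image. We let $D$ act on complex vector spaces by scalar multiplication, through an isomorphism of $D/H$ with the group of $p$-th roots of unity.

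Choose $r$ with $2r>\dim G$ and put $V=\bC^r$. For $k\ge1$, set
\[S_k=S(\bC^{kr+1}),\qquad B_k=G\times_DS_k,\qquad \xi_k=G\times_D(S_k\times V).\]
Then $B_k$ is a closed $G$-manifold with a $G$-map $\pi:B_k\to G/K$, and $\xi_k$ is a $G$-vector bundle over $B_k$ with an invariant metric. The orbit space $\Lambda_k=B_k/G$ is a lens space of dimension $2kr+1$. Let $T_k$ be the one-point compactification of the total space of $\xi_k^{\oplus k}$.

\begin{lemma}\label{l3-1}
\begin{enumerate}
\item
Every isotropy subgroup of $B_k$ is conjugate to $H$ and acts trivially on the corresponding fibre of $\xi_k$.
\item
The bundle $\xi_k$ has a continuous section $e$ of unit length, not required to be equivariant.
\item
The map $\zeta_k:\Lambda_k\to T_k/G$ given by the zero section is not null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $D/H$ acts freely on $S_k$, and $H$ acts trivially on $V$.

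(2) The bundle $\xi_k$ is pulled back from $G\times_DV\to G/D$. Since $S(V)$ is $(2r-2)$-connected and $\dim G/D\le 2r-1$, the sphere bundle of the latter has a section.

(3) The space $T_k/G$ is the Thom space of the sum of $kr$ copies of the line bundle $S_k\times_D\bC$ over $\Lambda_k$. Let $c$ be the first Chern class of this line bundle. Then $\zeta_k$ pulls the Thom class back to the Euler class $c^{kr}$, which generates $H^{2kr}(\Lambda_k;\bZ)\cong\bZ/p$.
\end{proof}

Let $M_k$ be the product of the total space of $\xi_k^{\oplus k}$ with $[0,\infty)$. A point of $M_k$ over $b\in B_k$ is written
\[v=(v_1,\dots,v_k,v_{k+1}),\qquad v_1,\dots,v_k\in(\xi_k)_b,\quad v_{k+1}\in[0,\infty),\]
and $|v|$ denotes its Euclidean norm. We introduce the $G$-space
\begin{equation}\label{e3-1}
E_k=\{(v,s)\in M_k\times[0,k+1]\mid v_i=0\text{ for all }i>s\}.
\end{equation}
It is closed in $M_k\times[0,k+1]$. Over a point of $B_k$, after one-point compactification at each level $s$, it is the telescope of the inclusions
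\[S^0\subset S^V\subset S^{2V}\subset\dots\subset S^{kV}\subset\text{(a disc)}.\]

\begin{lemma}\label{l3-2}
Every point of $E_k$ has orbit type $(H)$. For every subgroup $L$, the set $E_k^L$ is the whole part of $E_k$ lying over $B_k^L$, and it is an ANR.
\end{lemma}

\begin{proof}
The statements on isotropy follow from Lemma \ref{l3-1}~(1). Hence $E_k^L$ is a locally trivial bundle over the manifold $B_k^L$. Its fibre is a finite union of convex polyhedral sets, and so is a polyhedron.
\end{proof}

We next contract the telescope while changing $s$ by an amount independent of $k$. The reason this is possible is that each of the above inclusions is null-homotopic. The obstruction to contracting one level dies in the next level. The obstruction to joining the contractions of two adjacent levels dies after one further inclusion. In our situation the resulting homotopy can be written down.

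\begin{proposition}\label{p3-3}
There is a homotopy $h:E_k\times[0,\infty)\to E_k$, starting at the identity and in general not equivariant, with the following properties.
\begin{enumerate}
\item
The underlying point of $B_k$ does not move.
\item
The norm $|v|$ never falls below its initial value, and it tends to $\infty$ locally uniformly on $E_k$.
\item
The coordinate $s$ changes by at most $2$, and only during the time interval $[0,1]$. It does not change if initially $|v|\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(v,s)\in E_k$ lie over $b$. Put
\[\sigma=\min\{s+1,k+1\},\qquad w_i=\max\{0,1-|\sigma-i|\}\quad(1\le i\le k+1).\]
Since $1\le\sigma\le k+1$, we have $\sum_i w_i=1$. Thus
\[u=(w_1e(b),\dots,w_ke(b),w_{k+1})\in M_k\]
is non-zero, and it depends continuously on $(v,s)$. We note two facts.

First, if $w_i>0$, then $i<\sigma+1$, and so
\begin{equation}\label{e3-2}
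i\le\min\{s+2,k+1\}.
\end{equation}
Secondly, if $w_i>0$ and $i\le k$, then $\sigma<i+1\le k+1$. Hence $\sigma=s+1$ and $i>\sigma-1=s$, so that $v_i=0$. It follows that $\langle u,v\rangle=w_{k+1}v_{k+1}\ge0$, and therefore
\begin{equation}\label{e3-3}
|v+au|^2\ge|v|^2+a^2|u|^2\qquad(a\ge0).
\end{equation}

Now set
\[\alpha=\min\{2,\max\{0,3-|v|\}\},\qquad s'=\min\{s+\alpha,k+1\},\]
\[v'=v+\max\{0,1-|v|\}\,u.\]
During the time interval $[0,1]$, move $(v,s)$ linearly to $(v,s')$. This path stays in $E_k$, since $s'\ge s$. During $[1,2]$, move $(v,s')$ linearly to $(v',s')$. This path is constant unless $|v|<1$. In that case $\alpha=2$, and the path stays in $E_k$ by (\ref{e3-2}). At time $\lambda\ge2$, take the point $((\lambda-1)v',s')$.

Properties (1) and (3) are clear. By (\ref{e3-3}), the norm never falls below $|v|$, and the continuous function $|v'|$ is everywhere positive. This gives (2).
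\end{proof}

We now assemble the spaces $E_k$. Let $M^+=(\coprod_{k\ge1}M_k)\cup\{\infty\}$ be the one-point compactification. Embed $E_k$ in the compact $G$-space $G/K\times M^+\times I$ by
\[(v,s)\longmapsto\Bigl(\pi(b),\,v,\,\frac{s}{k+1}\Bigr),\]
where $v$ lies over $b$. Define
\begin{equation}\label{e3-4}
A=G/K\times\{\infty\}\times I,\qquad X=A\cup\bigcup_{k\ge1}E_k.
\end{equation}
Then $X$ is closed and invariant, hence a compact $G$-space, and $X\sm A$ is the topological sum of the $E_k$. Its orbit types are $(K)$ on $A$ and $(H)$ elsewhere. A sequence of points $(v^n,s_n)\in E_{k_n}$ over $b_n$ converges to $(y,\infty,\tau)\in A$ if and only if
\begin{equation}\label{e3-5}
\pi(b_n)\to y,\qquad k_n+|v^n|\to\infty,\qquad \frac{s_n}{k_n+1}\to\tau.
\end{equation}

\begin{lemma}\label{l3-4}
For every subgroup $L$, the set $A^L$ is a strong deformation retract of $X^L$, and $X^L$ is an ANR.
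\end{lemma}

\begin{proof}
Define $h:X\times[0,\infty]\to X$ as follows. It is stationary on $A$. On $E_k\times[0,\infty)$ it is the homotopy of Proposition \ref{p3-3}. At time $\infty$ it sends $(v,s)\in E_k$ to $(\pi(b),\infty,s'/(k+1))$, where $s'$ is the final value of $s$. By (2) and (3) of that proposition, $h$ is continuous on $E_k\times[0,\infty]$.

To check continuity along $A$, take a sequence satisfying (\ref{e3-5}) and apply $h$ at arbitrary times. The first coordinate is unchanged. The second still tends to $\infty$ in $M^+$, since $k_n$ is unchanged and the norm does not decrease. The third changes by at most $2/(k_n+1)$, and does not change if $|v^n|\ge3$. As $k_n+|v^n|\to\infty$, this change tends to $0$. Thus the image sequence has the same limit, and $h$ is a strong deformation retraction of $X$ onto $A$.

By Proposition \ref{p3-3}~(1) and Lemma \ref{l3-2}, $h$ preserves $X^L$. The set $A^L\cong(G/K)^L\times I$ is a compact manifold with boundary, and $X^L\sm A^L$ is an ANR by Lemma \ref{l3-2}. Hence $X^L$ is an ANR by Lemma \ref{l2-2}.
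\end{proof}

Let $a_\tau\in X/G$ denote the orbit $G/K\times\{\infty\}\times\{\tau\}$.

\begin{lemma}\label{l3-5}
For $0\le\tau<1$, the space $X/G$ is not locally contractible at $a_\tau$.
\end{lemma}

\begin{proof}
Let $U$ be the invariant open subset of $X$ on which the third coordinate is less than $1$. On $U\cap E_k$ we have $s<k+1$, and hence $v_{k+1}=0$. Projecting to $M^+$ and collapsing the complement of $M_k$ to $\infty$, we obtain a $G$-map
\[q_k:U\to T_k.\]
The zero section at the level $s=(k+1)\tau$ is a copy of $B_k$ in $U$. It gives a map $\iota_k:\Lambda_k\to U/G$ with $(q_k/G)\circ\iota_k=\zeta_k$. By Lemma \ref{l3-1}~(3), $\iota_k$ is not null-homotopic. On the other hand, every neighbourhood of $a_\tau$ contains $\iota_k(\Lambda_k)$ for large $k$, by (\ref{e3-5}). Hence no neighbourhood of $a_\tau$ is null-homotopic in $U/G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1-1}]
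The fixed-point sets of $X$ are ANRs by Lemma \ref{l3-4}. If $K=G$, then $X^G=A$ is an arc and $A^L=A$ for all $L$. Each $X^L$ is then a contractible ANR, hence an AR. Statement (2) follows from Lemma \ref{l3-5} and Proposition \ref{p2-1}~(6).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1-2}]
Statement (2) is a special case of (1). If (3) fails, then Proposition \ref{p1-1} shows that (2) fails. Finally, (3) implies (1) by Proposition \ref{p2-3}.
\end{proof}

\begin{remark}
The space $X$ is a countable union of finite-dimensional compact sets. So finite dimension cannot be replaced by countable dimension in Jaworowski's criterion.
\end{remark}

\section{The cases of the Hilbert cube and Hilbert space}
In this section $G$ is non-trivial, and we apply the above construction with $H=1$ and $K=G$. Thus $X$ is a compact AR with a semifree action, and $X^G=A$ is an arc. We use the following two recognition theorems.

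\begin{theorem*}
\begin{enumerate}
\item
A countably infinite product of compact ARs, each with more than one point, is homeomorphic to $Q$ {\rm (West and Edwards, see \cite[Chapter 8]{vM})}.
\item
A countably infinite product of non-compact, separable, completely metrisable ARs is homeomorphic to $\ell^2$ {\rm (\cite[Theorem 5.1]{T})}.
\end{enumerate}
\end{theorem*}

We also note that if a space is locally contractible at a point of a retract, then the retract is locally contractible at that point.

Let $o$ be the fixed point of $Q_G$. It has a basis of invariant neighbourhoods which are preserved by the radial contraction. It follows that $(F\times Q_G)/G$ is locally contractible for every ANR $F$ with trivial action. At fixed points this is seen by contracting radially, and elsewhere it follows from (4) and (6) of Proposition \ref{p2-1}.

\begin{proof}[Proof of Corollary \ref{c1-3} (1) and (2)]
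(1) Identify $A$ with an arc in $F$, and put $X_F=X\cup_AF$ with the trivial action on $F$. This is a union of two compact ARs meeting in an AR, and hence is an AR. Therefore $X_F\times Q_G\cong Q$. The diagonal action is semifree with fixed-point set $F\times\{o\}$. This is a $Z$-set, as one sees by replacing a late coordinate of $Q_G$ by a point other than the vertex.

A retraction of $F$ onto $A$ gives an equivariant retraction of $X_F\times Q_G$ onto $X\times\{o\}$. By Lemma \ref{l3-5}, the orbit space is not locally contractible. In particular, the action is not conjugate to $F\times Q_G$.

(2) For a non-empty set $S$ of positive integers, let $R_S$ be the one-point union of cubes $I^n$, $n\in S$, with diameters tending to $0$. It is a compact AR by Lemma \ref{l2-2}. Embed $A\times R_S$ in a Hilbert cube $F$ with trivial action, and put
\[Q_S=\bigl((X\times R_S)\cup_{A\times R_S}F\bigr)\times Q_G.\]
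As in (1), $Q_S\cong Q$ and the action is semifree, with fixed-point set the $Z$-set $F\times\{o\}$.

For each $x\in R_S$, the subspace $X\times\{x\}\times\{o\}$ is an equivariant retract of $Q_S$. By Lemma \ref{l3-5}, $Q_S/G$ fails to be locally contractible on a dense subset of $A\times R_S\times\{o\}$. Every other point of $Q_S$ lies in the free part, or in the open subset $(F\sm(A\times R_S))\times Q_G$. The orbit space is locally contractible at such points. Hence the closure of the set where $Q_S/G$ is not locally contractible is homeomorphic to $I\times R_S$.

By invariance of domain, $I\times R_S$ has an open subset homeomorphic to $\bR^{n+1}$ if and only if $n\in S$. Thus $S$ is determined by the homeomorphism type of $Q_S/G$.
\end{proof}

For Hilbert space we assemble the same spaces $E_k$ in a different way, without compressing them. Define an invariant continuous function $t$ on $E=\coprod_{k\ge1}E_k$ by
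\[t(v,s)=\max\{k+1-s,\,|v|\}\qquad((v,s)\in E_k).\]
Let $Y=E\cup\{*\}$, where $E$ is open and the sets
\[Y_m=\{t>m\}\cup\{*\}\qquad(m\ge1)\]
form a neighbourhood basis of $*$. The action on $Y$ is based-free.

\begin{lemma}\label{l4-1}
The space $Y$ is a non-compact, separable, completely metrisable AR.
\end{lemma}

\begin{proof}
Let $E^+$ be the one-point compactification of $E$. The map $z\mapsto(z,1/(1+t(z)))$, $*\mapsto(\infty,0)$ embeds $Y$ in the compact metrisable space $E^+\times I$. The image is the union of a locally compact set and a point. It is therefore a $G_\delta$-set, and so is separable and completely metrisable. The closed subset $\{t\le1\}$ meets every $E_k$, so $Y$ is not compact.

Under the homotopies of Proposition \ref{p3-3}, the function $t$ drops by at most $2$ and tends to $\infty$ locally uniformly on $E$. They therefore extend to a contraction $Y\times[0,\infty]\to Y$ which fixes $*$. By Lemmas \ref{l3-2} and \ref{l2-2}, $Y$ is an AR.
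\end{proof}

\begin{lemma}\label{l4-2}
No neighbourhood of $*$ in $Y/G$ is null-homotopic in $Y/G$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is such a null-homotopy. The track of $*$ is compact, and $Y\sm Y_1$ is closed and is the topological sum of its intersections with the $E_k$. Hence, for some $l$, the track lies in $U/G$, where
\[U=Y_1\cup E_1\cup\dots\cup E_l.\]
Since $U$ is open, there is $m$ such that $\Phi((Y_m/G)\times I)\subset U/G$.

Fix $k>\max\{l,m\}$. If $(v,s)\in U\cap E_k$ and $|v|<1$, then $k+1-s>1$, and so $v_{k+1}=0$. Define $q_k:U\to T_k$ by
\[q_k(v,s)=\frac{v}{1-|v|}\quad\text{if }(v,s)\in E_k\text{ and }|v|<1,\]
and by $q_k=\infty$ elsewhere. This is a $G$-map; it is continuous at $*$ because it is constant on $Y_{k+1}$.

The zero section of $E_k$ at the level $s=0$ has $t=k+1$, and hence lies in $Y_m$. Restricting $\Phi$ to its orbit space $\Lambda_k$ and composing with $q_k/G$, we obtain a null-homotopy of $\zeta_k$. This contradicts Lemma \ref{l3-1}~(3).
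\end{proof}

\begin{proof}[Proof of Corollary \ref{c1-3} (3)]
By Lemma \ref{l4-1}, the product $Y^{\bN}$ is homeomorphic to $\ell^2$, and the diagonal action on it is based-free. It retracts equivariantly onto $Y\times\{*\}\times\{*\}\times\cdots$. Thus $Y/G$ is a retract of $Y^{\bN}/G$. By Lemma \ref{l4-2}, the latter is neither contractible nor locally contractible.
\end{proof}

\end{document}
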